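\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\tU}{\widetilde{\vU}}
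\newcommand{\hU}{\widehat{\vU}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}

\begin{document}

\title[Convexity of the obstacle and randomness in compressible flows]{Convexity of the obstacle and randomness\\ in compressible fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feireisl and Hofmanov\'a studied statistical vanishing viscosity limits of compressible flows around a convex body. If such a limit is statistically equivalent to a solution of the Euler system with It\^o forcing, they proved that it solves the deterministic Euler system and that the viscous flows S--converge. We determine the obstacles for which this theorem is true, and we extend it to transport noise.
\begin{itemize}
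\item Convexity is necessary. For every non--convex body in two or three dimensions, each conclusion fails along a sequence of classical solutions. For a jar--shaped body it fails even under Navier's slip condition with any vanishing friction.
\item For Stratonovich transport noise the theorem holds, in both dimensions, on the whole space and outside impermeable convex bodies of positive curvature. If the far field velocity is non--zero, such a noise never reproduces the flow past an impermeable smooth convex body.
\item Statistical equivalence can be relaxed to an inequality, and the convergence holds in the energy norm.
\end{itemize}
Non--convex obstacles with the no--slip condition remain open.
\end{abstract}

\maketitle

\section{Introduction}\label{i}

In models of turbulence, a random force often stands in for the effect of a wall. Feireisl and Hofmanov\'a \cite{FH} tested this practice on compressible flow around a rigid body at high Reynolds number. They showed that, for a convex body, a stochastic Euler system can match the statistics of the inviscid limit only if that limit already solves the deterministic Euler system. Their results carry two restrictions. The body must be convex, and noise of transport type is covered only in the plane with no body at all. We are not aware of later work on either restriction. Both are examined here.

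Let $B\subset\R^d$, $d=2,3$, be compact, possibly empty, and let $Q=\R^d\setminus B$. The state $\vU=(\vr,\vm)$, $\vm=\vr\vu$, of the fluid obeys the \emph{Navier--Stokes system}
\begin{equation}\label{i1}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div\F(\vU)=\ep\Div\Sv(\nabla\vu)\qquad\mbox{in }(0,T)\times Q,
\end{equation}
where
\[
\F(\vU)=\frac{\vm\otimes\vm}{\vr}+p(\vr)\I,\qquad
\Sv(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\I\Big)+\lambda\Div\vu\,\I,
\]
and $p(\vr)=a\vr^\gamma$, $a>0$, $\gamma>1$, $\mu>0$, $\lambda\ge0$. All momenta are understood to vanish on the vacuum, where we set $\F=0$. The far field state $\vU_\infty=(\vr_\infty,\vm_\infty)$, $\vm_\infty=\vr_\infty\vu_\infty$, is constant, with $\vr_\infty>0$. The energy is
\[
E(\vU)=\frac{|\vm|^2}{2\vr}+P(\vr),\qquad P(\vr)=\frac{a}{\gamma-1}\vr^\gamma .
\]
For a function $G$ of the state we write $G(\vU|\vV)=G(\vU)-G(\vV)-G'(\vV)(\vU-\vV)$.

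Let $\vU_n$ be weak solutions of \eqref{i1} with $\ep=\ep_n\searrow0$. As in \cite{FH}, no initial or boundary conditions are imposed unless we say so, and we assume
\begin{equation}\label{i2}
\frac1N\sum_{n=1}^N\left[\sup_{0\le t\le T}\int_Q E(\vU_n|\vU_\infty)\dx+\ep_n\int_0^T\!\!\int_Q\Sv(\nabla\vu_n):\nabla\vu_n\dx\dt\right]\le\Ov{\mathcal E}\quad\mbox{for all }N.
\end{equation}
Along a subsequence $N_k$, the measures $\mathcal V_N=\frac1N\sum_{n\le N}\delta_{\vU_n}$ converge to the law of a random trajectory $\vU$, called a \emph{statistical limit} (see Section \ref{sl}). We compare $\vU$ with a weak martingale solution $\tU=(\tilde\vr,\widetilde\vm)$ of the \emph{stochastic Euler system}
\begin{equation}\label{i3}
\D\tilde\vr+\Div\widetilde\vm\dt=0,\qquad
\D\widetilde\vm+\Div\F(\tU)\dt=(\sigma\cdot\nabla)\widetilde\vm\circ\D W_1+\vc G\,\D W_2 .
\end{equation}
Here $\sigma\in\R^d$ is constant and $W_1$, $W_2$ are independent Wiener processes. As in \cite{FH}, the It\^o integrals in the weak formulation are assumed to be martingales.

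\begin{Definition}[Statistical domination]\label{iD}
We say that $\vU$ \emph{dominates} $\tU$ if, a.e.\ in $(0,T)\times Q$,
\[
\E[\tU]=\E[\vU],\qquad \E[\F(\tU)]\le\E[\F(\vU)]\ \mbox{ as symmetric matrices.}
\]
\end{Definition}

\begin{Remark}
In \cite[Definition 1.1]{FH}, two processes are called \emph{statistically equivalent} if the fields
\[
\vr,\quad\vm,\quad P(\vr),\quad\frac{|\vm|^2}{\vr},\quad\frac{|x-x_0|^2|\vm|^2-((x-x_0)\cdot\vm)^2}{\vr}\quad(x_0\in\R^d)
\]
have the same expectations. Letting $x_0$ run through a countable dense set, we see that the expectations of $\vm\otimes\vm/\vr$ then agree a.e. Hence equivalence implies domination.
\end{Remark}

The main result of \cite{FH} (Theorems 5.3 and 5.7 there) reads as follows. Suppose that $B$ is convex and that $\vU$ is statistically equivalent to a solution of \eqref{i3} with $\sigma=0$. Then, for every compact $K\subset Q$:
\begin{itemize}
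\item[(A)] $\vU$ is almost surely a weak solution of the deterministic Euler system.
\item[(B)] The sequence S--converges in the sense of \cite{Fei}: $\frac1{N_k}\sum_{n\le N_k}b(\vU_n)\to\E[b(\vU)]$ in $L^1((0,T)\times K)$ for all $b\in C_c(\R^{d+1})$.
\item[(C)] If $\E[\vU]$ solves the Euler system, then $\vU=\E[\vU]$ and $\frac1{N_k}\sum_{n\le N_k}\|\vU_n-\vU\|_{L^1((0,T)\times K)}\to0$.
\end{itemize}
It extends the whole space result of \cite{FH20}, according to which a weak inviscid limit that solves the Euler system is a strong limit. We prove the following.

\begin{enumerate}
\item {\bf Convexity is necessary.} Let $B$ be the closure of its interior and let $\vu_\infty=0$. Then each of (A), (B), (C) follows from statistical equivalence \emph{if and only if} $B$ is convex. The counterexamples are classical solutions of \eqref{i1}, and they exist for all $\gamma$, $\vr_\infty$, $T$ and $\ep_n\searrow0$ (Theorem \ref{Tn1}).

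\item {\bf An impermeable wall does not help.} For a smooth jar--shaped body in $\R^3$, diffeomorphic to a ball, (A), (B) and (C) fail for solutions that satisfy the energy inequality and Navier's slip condition. The friction coefficient may tend to zero at any rate (Theorem \ref{Tn2}).

\item {\bf Transport noise.} For $\sigma\ne0$ and $d=2,3$, the conclusions hold if $B$ is empty, or if $B$ is an impermeable smooth convex body whose Gauss curvature is positive a.e.\ (Theorem \ref{T1}). If $\vu_\infty\neq0$ and $B$ is any impermeable smooth convex body, then no solution of \eqref{i3} is statistically equivalent to $\vU$ (Theorem \ref{T0}). The earlier result \cite[Theorem 5.4]{FH} requires $Q=\R^2$. Its variants in \cite[Section 5.3.1]{FH} require $\vr_\infty=0$ or a conical domain.

\item {\bf A weaker hypothesis and a stronger conclusion.} In the positive results, domination suffices and the convergence holds in the energy norm. For $\sigma=0$ they extend to an arbitrary obstacle if $\tU$ also reproduces one scalar function of time, the mean virial of the force on $B$ (Theorems \ref{T1} and \ref{T2}).
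\end{enumerate}

The mechanism behind (1) and (2) is simple. A thin sheet of fast fluid, curved the right way and attached to the body, can enclose a region of raised pressure. We fill this region with small steady vortices. They lower its mean density to $\vr_\infty$ and leave its mean stress unchanged. In the weak limit the sheet and the vortices both disappear, and the fluid seems to be at rest.

Several ingredients are borrowed. The three--dimensional vortices, and the device of multiplying a flow by a function of its pressure, are due to Gavrilov \cite{Gav}. Our three--dimensional sheets solve the hodograph equations of Constantin, La and Vicol \cite{CLV}, in a regime where the isobars are long necks rather than tori. Fanelli and Feireisl \cite{FF} adapted Gavrilov's flows to variable density. Arrays of small steady vortices were used by Greengard and Thomann \cite{GT} for incompressible fluids. Density oscillations were produced on bounded domains by convex integration in \cite{BFH}. The positive results follow the strategy of \cite{FH20,FH}, which exploits the sign of the Reynolds defect; the new ingredient there is Proposition \ref{P1}.

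Section \ref{ns} recalls weak solutions and constructs viscous flows close to steady inviscid ones. Sections \ref{sl} and \ref{R} introduce the statistical limit and its Reynolds defect. The positive results are proved in Section \ref{sc} and the counterexamples are built in Section \ref{nc}. Section \ref{D} discusses what is left open.

\section{Navier--Stokes system in exterior domain}\label{ns}

\subsection{Weak solutions}

We use the solution class of \cite[Definition 2.1]{FH}.

\begin{Definition}[Weak solution]
A pair $\vU=(\vr,\vr\vu)$, $\vr\ge0$, is a \emph{weak solution} if \eqref{i1} holds in the sense of distributions, $E(\vU|\vU_\infty)\in L^\infty(0,T;L^1(Q))$, and $\Sv(\nabla\vu):\nabla\vu\in L^1((0,T)\times Q)$.

The obstacle is \emph{impermeable} if each of the solutions under consideration satisfies
\begin{equation}\label{imp}
\int_0^T\!\!\int_Q\big[\vr\,\partial_t\varphi+\vm\cdot\nabla\varphi\big]\dx\dt=0\quad\mbox{for all }\varphi\in C_c^\infty((0,T)\times\R^d).
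\end{equation}
\end{Definition}

Identity \eqref{imp} is part of the usual weak formulation under both the no--slip and the slip conditions. With $\Gamma=\frac{2\gamma}{\gamma+1}$, weak solutions belong to the trajectory space
\[
\mathcal T=C_{\rm weak}\big([0,T];L^\gamma_{\rm loc}(Q)\times L^\Gamma_{\rm loc}(Q;\R^d)\big).
\]

For $\vV=(\bar\vr,\bar\vr\bar\vu)$ with $\bar\vr>0$, a direct computation gives
\[
E(\vU|\vV)=\tfrac12\vr|\vu-\bar\vu|^2+P(\vr|\bar\vr),\qquad
\F(\vU|\vV)=\vr(\vu-\bar\vu)\otimes(\vu-\bar\vu)+(\gamma-1)P(\vr|\bar\vr)\I .
\]
In particular,
\begin{equation}\label{ns1}
0\le\F(\vU|\vV)\le c\,E(\vU|\vV)\,\I .
\end{equation}
The function $E(\cdot|\vV)$ is convex and has a non--degenerate minimum at $\vV$. Together with Young's inequality this yields, locally uniformly in $\vV$,
\begin{equation}\label{ns2}
\min\{|\vU-\vV|,|\vU-\vV|^2\}\lesssim E(\vU|\vV),\qquad \vr^\gamma+|\vm|^\Gamma\lesssim E(\vU)\lesssim1+E(\vU|\vV).
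\end{equation}
In \cite{FH} the field $\vu_\infty$ is cut off near $B$. By \eqref{ns2}, this affects only the constant in \eqref{i2}.

\subsection{Viscous flows close to steady inviscid flows}

In this subsection $\vu_\infty=0$. A \emph{steady flow} is a field $\vV=(\bar\vr,\bar\vr\bar\vu)\in C^\infty(\R^d;\R^{d+1})$, with $\bar\vr>0$ and $\vV=\vU_\infty$ outside a compact set, such that
\[
\Div(\bar\vr\bar\vu)=0,\qquad\Div\F(\vV)=0\qquad\mbox{in }Q.
\]
A sequence of weak solutions $\vU_n$ with viscosities $\ep_n$ \emph{attains} $\vV$ if
\begin{equation}\label{att}
\sup_{0\le t\le T}\int_QE(\vU_n|\vV)\dx+\ep_n\int_0^T\!\!\int_Q\Sv(\nabla\vu_n):\nabla\vu_n\dx\dt\to0 .
\end{equation}
Then $\vU_n\to\vV$ in $L^\infty(0,T;L^1(K))$ for every bounded $K\subset Q$, by \eqref{ns2}. Moreover,
\[
E(\vU_n|\vU_\infty)=E(\vU_n|\vV)+E(\vV|\vU_\infty)+(E'(\vV)-E'(\vU_\infty))\cdot(\vU_n-\vV),
\]
so the bracket in \eqref{i2} tends to $\int_QE(\vV|\vU_\infty)\dx$.

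\begin{Lemma}\label{L1}
Every steady flow is attained by a sequence of classical solutions of \eqref{i1}, defined for all large $n$.
\end{Lemma}

\begin{proof}
Put $\theta=\frac{\gamma-1}2$, $s=\sqrt{p'(\vr)}/\theta$, and $\mathcal L\vu=\Div\Sv(\nabla\vu)=\mu\Delta\vu+(\lambda+\mu-\frac{2\mu}d)\nabla\Div\vu$. Consider on the whole of $\R^d$ the system
\[
\partial_ts+\vu\cdot\nabla s+\theta s\Div\vu=g,\qquad
\partial_t\vu+\vu\cdot\nabla\vu+\theta s\nabla s=\ep\vr^{-1}\mathcal L\vu+\vc f .
\]
The initial state $(\bar s,\bar\vu)$ is the one given by $\vV$. The sources $g$, $\vc f$ are chosen so that $(\bar s,\bar\vu)$ is stationary for $\ep=0$. They are smooth and vanish in $Q$, so every solution solves \eqref{i1} in $Q$.

The system is symmetric hyperbolic--parabolic. It has a local smooth solution, which can be continued as long as $\vc z=(s-\bar s,\vv)$, $\vv=\vu-\bar\vu$, is bounded in $H^3$ and $s$ is bounded away from zero, see \cite{Kaw}. Both conditions hold while $\|\vc z\|_{H^3}\le\delta_0$, for a small $\delta_0$ that depends only on $\vV$.

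On such a time interval we apply $\partial^\alpha$, $|\alpha|\le3$, to the equation for $\vc z$ and multiply by $\partial^\alpha\vc z$. The first order terms are symmetric, so they contribute at most $c\|\vc z\|_{H^3}^2$ by the usual commutator estimates. The term $\ep\vr^{-1}\mathcal L\bar\vu$ contributes at most $c\ep\|\vc z\|_{H^3}$. For the last term we use $\|[\partial^\alpha,\vr^{-1}]\mathcal L\vv\|_{L^2}\le c\|\nabla\vv\|_{H^3}$ and integrate by parts:
\[
\sum_{|\alpha|\le3}\int\partial^\alpha(\vr^{-1}\mathcal L\vv)\cdot\partial^\alpha\vv\dx\le-c_0\|\nabla\vv\|_{H^3}^2+c\|\nabla\vv\|_{H^3}\|\vv\|_{H^3}\le c\|\vv\|_{H^3}^2 .
\]
Thus $\frac{\D}{\D t}\|\vc z\|_{H^3}^2\le c\|\vc z\|_{H^3}^2+c\ep^2$, with $c$ independent of $\ep\le1$, and $\vc z(0)=0$. For small $\ep$ the solution therefore exists on $[0,T]$ and satisfies $\|\vc z\|_{H^3}\le c(T)\ep$. This gives \eqref{att}.
\end{proof}

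Next let $d=3$ and let $\partial Q$ be smooth. Consider Navier's boundary condition
\begin{equation}\label{nav}
\vu\cdot\vc n=0,\qquad[\ep_n\Sv(\nabla\vu)\vc n]_{\rm tan}+\kappa_n\vu=0\quad\mbox{on }\partial Q,\qquad0\le\kappa_n\to0 .
\end{equation}
By a \emph{Navier solution} we mean a finite energy weak solution of \eqref{i1}, \eqref{nav} in the sense of \cite[Section 3.2.1]{FJN}. It satisfies the equation of continuity up to the boundary, the momentum equation for all tangential test functions, and the energy inequality. Such solutions are provided for $\gamma>3/2$ by the Lions--Feireisl theory, cf.\ \cite[Chapter 7]{NS}. The following argument is that of Sueur \cite{Sue}.

\begin{Lemma}\label{L2}
Let $\gamma>3/2$ and let $\vV$ be a steady flow with $\bar\vu\cdot\vc n=0$ on $\partial Q$. Then any sequence of Navier solutions with initial state $\vV$ attains $\vV$.
\end{Lemma}

\begin{proof}
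The form $\mathcal D_n(\vu,\vv)=\ep_n\int_Q\Sv(\nabla\vu):\nabla\vv\dx+\kappa_n\int_{\partial Q}\vu\cdot\vv\,\D S$ is symmetric and non--negative. Since $\vV$ is a tangential steady flow, the relative energy inequality of \cite[Section 3.2.1]{FJN} takes the form
\[
\int_QE(\vU_n|\vV)(\tau)\dx+\int_0^\tau\mathcal D_n(\vu_n,\vu_n-\bar\vu)\dt\le-\int_0^\tau\!\!\int_Q\F(\vU_n|\vV):\nabla\bar\vu\dx\dt .
\]
We have $2\mathcal D_n(\vu_n,\vu_n-\bar\vu)\ge\mathcal D_n(\vu_n,\vu_n)-\mathcal D_n(\bar\vu,\bar\vu)$ and $\mathcal D_n(\bar\vu,\bar\vu)\lesssim\ep_n+\kappa_n$. Now \eqref{att} follows from \eqref{ns1} and Gronwall's lemma.
\end{proof}

\section{Statistical limit}\label{sl}

Let $\vu_\infty$ be arbitrary again and assume \eqref{i2}. By \cite[Sections 3 and 4]{FH} there are $N_k\to\infty$, a probability space $\Omega$, and $\mathcal T$--valued random variables such that
\begin{equation}\label{sl1}
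\hU_k=(\hat\vr_k,\widehat\vm_k)\ \mbox{ has the law }\mathcal V_{N_k},\qquad\hU_k\to\vU=(\vr,\vm)\ \mbox{ in }\mathcal T\mbox{ a.s.}
\end{equation}
Any $\vU$ obtained in this way is a statistical limit. Its barycenter is denoted $\Ov\vU=(\Ov\vr,\Ov\vm)=\E[\vU]$.

Let $K\subset Q$ be bounded; it may touch $\partial Q$. By \eqref{i2} and \eqref{ns2}, the sequence $\hU_k$ is bounded in $(L^\gamma\times L^\Gamma)(\Omega\times(0,T)\times K)$. Its integrals against smooth compactly supported functions converge a.s.\ and are uniformly integrable on $\Omega$. Hence
\begin{equation}\label{sl2}
\hU_k\to\vU\ \mbox{ weakly in }(L^\gamma\times L^\Gamma)(\Omega\times(0,T)\times K).
\end{equation}
Weak lower semicontinuity and Jensen's inequality give $\int_0^T\!\int_QE(\Ov\vU|\vU_\infty)\dx\dt\le T\Ov{\mathcal E}$. By \eqref{ns2},
\begin{equation}\label{sl3}
\Ov\vU-\vU_\infty\in(L^1+L^2)((0,T)\times Q).
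\end{equation}

For $\bfphi\in C_c^\infty((0,T)\times\R^d;\R^d)$ put
\[
\mathcal M(\vU;\bfphi)=\int_0^T\!\!\int_Q\big[\vm\cdot\partial_t\bfphi+\F(\vU):\nabla\bfphi\big]\dx\dt .
\]
Let $\bfphi$ be supported in $(0,T)\times Q$. Then $\mathcal M(\vU_n;\bfphi)=\ep_n\int_0^T\!\int_Q\Sv(\nabla\vu_n):\nabla\bfphi\dx\dt$. Since $|\Sv(\nabla\vu)|^2\lesssim\Sv(\nabla\vu):\nabla\vu$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{sl4}
\E\big|\mathcal M(\hU_k;\bfphi)\big|\le c(\bfphi)\Big(\frac{\Ov{\mathcal E}}{N_k}\sum_{n=1}^{N_k}\ep_n\Big)^{1/2}\to0 .
\end{equation}
For the same $\bfphi$, we write \eqref{i3} in It\^o form and take expectations:
\begin{equation}\label{sl5}
\E\big[\mathcal M(\tU;\bfphi)\big]=-\frac12\int_0^T\!\!\int_Q\E[\widetilde\vm]\cdot(\sigma\cdot\nabla)^2\bfphi\dx\dt .
\end{equation}
This is the only consequence of \eqref{i3} that we use.

\section{Reynolds defect}\label{R}

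Here and in Section \ref{sc} we suppose that $\vU$ dominates $\tU$. Unlike \cite{FH}, we take expectations \emph{before} passing to the limit. The defect then also records the energy carried by rare members of the sequence.

We extend the fields $\E[\F(\cdot)]$ by zero to $B$. Along a further subsequence, $\E[\F(\hU_k)]\to\Ov\F$ weakly-(*) as Radon measures on $(0,T)\times\R^d$. For each $\xi\in\R^d$, the function $\F(\cdot)\xi\cdot\xi$ has a convex lower semicontinuous extension to $\R^{d+1}$. Hence \eqref{sl2} and domination give
\begin{equation}\label{R1}
\Ov\F\ge\E[\F(\vU)]\ge\E[\F(\tU)].
\end{equation}
We define the \emph{Reynolds defect} as
\[
\mathfrak R=\Ov\F-\E[\F(\tU)]\ge0 .
\]
The functions $\F(\cdot)$ and $\F(\cdot|\vU_\infty)$ differ by an affine function, and $\E[\hU_k]\to\E[\tU]$ weakly. Therefore
\[
\mathfrak R=\lim_{k\to\infty}\E[\F(\hU_k|\vU_\infty)]-\E[\F(\tU|\vU_\infty)]\le\lim_{k\to\infty}\E[\F(\hU_k|\vU_\infty)].
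\]
By \eqref{ns1} and \eqref{i2}, $\mathfrak R$ is thus a \emph{finite} measure on $(0,T)\times\R^d$. Moreover,
\begin{equation}\label{R2}
\int\nabla\bfphi:\D\mathfrak R=\lim_{k\to\infty}\E\big[\mathcal M(\hU_k;\bfphi)\big]-\E\big[\mathcal M(\tU;\bfphi)\big]
\quad\mbox{for all }\bfphi\in C_c^\infty((0,T)\times\R^d;\R^d).
\end{equation}

Fix $\psi\in C_c^\infty(0,T)$ with $\psi\ge0$ and $\int\psi\dt=1$, and put
\[
\M(A)=\int_{(0,T)\times A}\psi\,\D\mathfrak R,\qquad\vv=\int_0^T\psi\,(\Ov\vm-\vm_\infty)\dt,\qquad q=\int_0^T\psi'\,\Ov\vr\dt .
\]
Then $\M$ is a finite positive semi--definite measure and $q\in L^1_{\rm loc}(\Ov Q)$. By \eqref{sl3}, $\vv\in(L^1+L^2)(Q)$. Relations \eqref{sl4}, \eqref{sl5} and \eqref{R2} give
\begin{equation}\label{R3}
\int_Q\nabla\bfphi:\D\M=\frac12\int_Q\vv\cdot(\sigma\cdot\nabla)^2\bfphi\dx\quad\mbox{for all }\bfphi\in C_c^\infty(Q;\R^d).
\end{equation}
If the obstacle is impermeable, then \eqref{imp} and \eqref{sl2} give in addition
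\begin{equation}\label{R4}
\int_Q\big[q\zeta+(\vv+\vm_\infty)\cdot\nabla\zeta\big]\dx=0\quad\mbox{for all }\zeta\in C_c^\infty(\R^d).
\end{equation}

\section{Limit problem}\label{sc}

We look for conditions under which $\M=0$ in $Q$. Throughout, $\chi\in C_c^\infty(-2,2)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\subsection{Forcing of It\^o type}

The next lemma is essentially \cite[Corollary 5.2]{FH}. We include a proof because we also need it in dimension one.

\begin{Lemma}\label{L3}
Let $\ell\ge1$ and let $\Sigma\subset\R^\ell$ be compact, possibly empty. Let $\M$ be a finite positive semi--definite measure on $\R^\ell\setminus\Sigma$ with $\Div\M=0$ in $\R^\ell\setminus\Sigma$.

Then $\int\nabla\bfphi:\D\M=0$ for every smooth $\bfphi$ that has bounded gradient and vanishes near $\Sigma$. If $\Sigma$ is convex, then $\M=0$.
\end{Lemma}

\begin{proof}
The gradients of $\chi(|x|/L)\bfphi$ are bounded uniformly in $L\ge1$, so the first claim follows by dominated convergence.

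Let $H=\{x\cdot\xi>c\}$ be a half space at a positive distance from $\Sigma$. Take $\bfphi=\theta(x\cdot\xi-c)\xi$, where $\theta$ is smooth, $\theta=0$ on $(-\infty,0]$, and $0<\theta'\le1$ on $(0,\infty)$. We get $\M\xi\cdot\xi=0$ in $H$, and hence $\M\xi=0$ in $H$. If $\Sigma$ is convex, every point outside $\Sigma$ lies in $\ell$ such half spaces with linearly independent normals.
\end{proof}

Let $\sigma=0$. If $B$ is convex, then \eqref{R3} and Lemma \ref{L3} give $\M=0$ in $Q$.

For a general $B$, fix $\chi_0\in C_c^\infty(\R^d)$ with $\chi_0=1$ near $B$, and suppose that
\begin{equation}\label{vir}
\frac1{N_k}\sum_{n=1}^{N_k}\mathcal M(\vU_n;\psi\chi_0x)\to\E\big[\mathcal M(\tU;\psi\chi_0x)\big]\quad\mbox{for all }\psi\in C_c^\infty(0,T).
\end{equation}
For a smooth solution and a smooth wall, $\mathcal M(\vU_n;\psi\chi_0x)$ equals $\int_0^T\psi\int_{\partial Q}x\cdot(\F-\ep_n\Sv)\vc n\,\D S\dt$, up to a viscous term that vanishes as in \eqref{sl4}. So \eqref{vir} says that $\tU$ reproduces the mean virial of the force on the body.

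By \eqref{R2} and \eqref{vir}, $\int\nabla(\chi_0x):\D\M=0$. By Lemma \ref{L3}, $\int\nabla((1-\chi_0)x):\D\M=0$. The sum of these integrals is ${\rm trace}\,\M(\R^d)$, so again $\M=0$.

\subsection{Transport noise of Stratonovich type}

For $\sigma\neq0$ the right--hand side of \eqref{R3} has no sign. We use test fields for which it becomes a mass flux, and this flux is controlled by \eqref{R4}. A \emph{smooth convex body} is a compact convex set with non--empty interior and $C^\infty$ boundary.

\begin{Proposition}\label{P1}
Let $\sigma\ne0$. Suppose that a finite positive semi--definite measure $\M$ on $Q$ and a field $\vv\in(L^1+L^2)(Q)$ satisfy \eqref{R3}.
\begin{enumerate}[(i)]
\item If $B=\emptyset$, then $\M=0$ and $\vv=0$.
\item Let $B$ be a smooth convex body, and let \eqref{R4} hold with $q\in L^1_{\rm loc}(\Ov Q)$. Then $\vm_\infty=0$. If the Gauss curvature of $\partial B$ is positive a.e., then also $\M=0$ and $\vv=0$.
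\end{enumerate}
\end{Proposition}

\begin{proof}
Choose coordinates $x=(x_1,y)\in\R\times\R^{d-1}$ with $\sigma=|\sigma|\vc e_1$, and put $\nu=|\sigma|^2/2$. Let $\Sigma$ be the projection of $B$ to $\R^{d-1}$, and let $\mathcal S=\R\times\Sigma$ be the shadow of $B$. Since $\vv\in L^1+L^2$,
\begin{equation}\label{small}
\int_Q\vv\cdot\vc f_L\dx\to0\ \mbox{ as }L\to\infty\qquad\mbox{if }|\vc f_L|\le c/L\ \mbox{ and }\ |\{\vc f_L\ne0\}|\le cL .
\end{equation}

\medskip\noindent{\bf Step 1: Outside the shadow.}
Test \eqref{R3} with $\chi(x_1/L)(0,\vc g(y))$, where $\vc g\in C_c^\infty(\R^{d-1}\setminus\Sigma;\R^{d-1})$, and let $L\to\infty$. By \eqref{small}, the $y$--marginal of the block $(\M_{ij})_{i,j\ge2}$ is divergence free outside $\Sigma$. It vanishes there by Lemma \ref{L3}. As $\M\ge0$, only the entry $\M_{11}$ can be non--zero outside $\mathcal S$.

Next test with $x_1\chi(x_1/L)g(y)\vc e_1$, where $g\in C_c^\infty(\R^{d-1}\setminus\Sigma)$. Using \eqref{small} again we get $\int g\,\D\M_{11}=0$. Hence $\M=0$ outside $\mathcal S$.

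Now \eqref{R3} gives $\partial_1^2\vv=0$ outside $\mathcal S$. An affine function of class $L^1+L^2$ on a half line vanishes, so
\begin{equation}\label{off}
\M=0,\qquad\vv=0\qquad\mbox{outside }\mathcal S .
\end{equation}
This proves (i). In case (ii), \eqref{R4} shows that also $q=0$ outside $\mathcal S$.

\medskip\noindent{\bf Step 2: Test fields in the shadow.}
Write $B=\{y\in\Sigma,\ -h_-(y)\le x_1\le h_+(y)\}$. The functions $h_\pm$ are concave on $\Sigma$ and smooth in its interior $\Sigma^\circ$. Put
\[
s_\pm=\pm x_1-h_\pm(y),\qquad Q_\pm=\{y\in\Sigma^\circ,\ s_\pm>0\}.
\]
Then $Q_+\cup Q_-$ has full Lebesgue measure in $Q\cap\mathcal S$.

Exhaust $\Sigma^\circ$ by an increasing sequence of compact sets $K_j$. The infimum of the affine functions tangent to $h_\pm$ at points of $K_j$ is concave and Lipschitz on $\R^{d-1}$. It equals $h_\pm$ on $K_j$, it is at least $h_\pm$ on $\Sigma$, and it decreases with $j$. We mollify it, at a scale below $1/j$ and with a uniform error below $1/j$, and we add $1/j$. This produces smooth concave functions $h^j_\pm$ on $\R^{d-1}$ such that
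\[
h_\pm<h_\pm^j\le c\ \mbox{ on }\Sigma,\qquad h^j_\pm\to h_\pm\ \mbox{ in }C^2_{\rm loc}(\Sigma^\circ).
\]

Let $\theta_j$ be smooth and convex, with $\theta_j=0$ on $(-\infty,0]$ and $\theta_j'=1$ on $[1/j,\infty)$. Set
\[
s^j_\pm=\pm x_1-h^j_\pm(y),\qquad\bfphi_j=\sum_\pm\theta_j(s^j_\pm)\nabla s^j_\pm,\qquad\eta_j=1-\sum_\pm\theta_j'(s^j_\pm).
\]
Near $B$ we have $\bfphi_j=0$ and $\eta_j=1$. The functions $s^j_\pm$ are convex and $\partial_1s^j_\pm=\pm1$. Hence
\begin{equation}\label{key}
\nabla\bfphi_j=\sum_\pm\Big[\theta_j'(s_\pm^j)\nabla s^j_\pm\otimes\nabla s^j_\pm+\theta_j(s_\pm^j)\nabla^2s^j_\pm\Big]\ge0,\qquad\partial_1^2\bfphi_j=-\nabla\eta_j .
\end{equation}

Fix $g\in C_c^\infty(\R^{d-1})$ with $g=1$ near $\Sigma$, and test \eqref{R3} with $g(y)\chi(x_1/L)\bfphi_j$. By \eqref{off} only $\mathcal S$ contributes. On $\mathcal S$ we have $|\bfphi_j|\le c_j(1+|x_1|)$ and $|\partial_1\bfphi_j|\le c_j$. So the terms containing derivatives of $\chi$ vanish as $L\to\infty$: on the left because $\M$ is finite, and on the right by \eqref{small}. Fatou's lemma and \eqref{key} give
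\[
\int_Q\nabla\bfphi_j:\D\M\le-\nu\int_Q\vv\cdot\nabla(g\eta_j)\dx .
\]
The function $g\eta_j$ belongs to $C_c^\infty(\R^d)$ and is constant near $B$. Thus $\int_Q\nabla(g\eta_j)\dx=0$, and \eqref{R4} yields
\[
\int_Q\nabla\bfphi_j:\D\M\le\nu\int_{Q\cap\mathcal S}q\,\eta_j\dx .
\]
On $\mathcal S$ the functions $\eta_j$ are bounded by one and vanish outside a fixed bounded set. They tend to zero pointwise in $Q_\pm$. So the right--hand side tends to zero, and Fatou's lemma gives
\begin{equation}\label{deg}
\int_{Q_\pm}\big[\nabla s_\pm\otimes\nabla s_\pm+s_\pm\nabla^2s_\pm\big]:\D\M=0 .
\end{equation}

\medskip\noindent{\bf Step 3: Conclusion.}
Let $Q^*_\pm$ be the open subset of $Q_\pm$ on which $\nabla^2h_\pm(y)$ is negative definite. It consists of the half lines in $Q_\pm$ that start at boundary points of positive Gauss curvature. The matrix in \eqref{deg} is positive definite on $Q_\pm^*$, so $\M=0$ there. As in Step 1, it follows that $\vv=0$ and $q=0$ on $Q^*_\pm$.

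The curvature of $\partial B$ is positive at a point farthest from the origin, and the Gauss map is open near that point. So there is a relatively open piece of $\partial B$ on which the curvature is positive and $n_1\ne0$. Near this piece $Q$ coincides with $Q^*_+$ or $Q^*_-$. Thus \eqref{R4} reduces to $\vm_\infty\cdot\vc n=0$ on the piece. Its normals fill an open subset of the sphere, whence $\vm_\infty=0$.

If the curvature is positive a.e., then $Q_+^*\cup Q_-^*$ has full measure in $Q\cap\mathcal S$, so $\vv=0$ a.e.\ in $Q$. Then $\Div\M=0$ in $Q$, and Lemma \ref{L3} gives $\M=0$.
\end{proof}

Applying Proposition \ref{P1} to \eqref{R3} and \eqref{R4}, we obtain the following result.

\begin{Theorem}[Flow past an obstacle]\label{T0}
Let $\sigma\ne0$ and $\vu_\infty\ne0$, and let $B$ be an impermeable smooth convex body. Let $\vU$ be a statistical limit of weak solutions satisfying \eqref{i2}.

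Then $\vU$ dominates no solution of \eqref{i3}. In particular, it is statistically equivalent to none.
\end{Theorem}

\subsection{Convergence}

Suppose that $\M=0$ in $Q$ for every $\psi$, that is, $\mathfrak R=0$ in $(0,T)\times Q$. Then both inequalities in \eqref{R1} are equalities there. The limit does not depend on the subsequence chosen in Section \ref{R}, so $\E[\F(\hU_k)]\to\E[\F(\vU)]$ weakly-(*) in $(0,T)\times Q$ along the whole sequence.

Fix $0\le\varphi\in C_c((0,T)\times Q)$ and give $\Omega\times(0,T)\times Q$ the product measure weighted by $\varphi$. Put $\vc z_k=\widehat\vm_k/\sqrt{\hat\vr_k}$ and $\vc z=\vm/\sqrt\vr$, with the value zero on the vacuum. Taking traces, we get
\[
\|\vc z_k\|_{L^2}^2+ad\,\|\hat\vr_k\|_{L^\gamma}^\gamma\to\|\vc z\|_{L^2}^2+ad\,\|\vr\|_{L^\gamma}^\gamma .
\]
Both terms are lower semicontinuous under \eqref{sl2}, so each of them converges. By uniform convexity, $\hat\vr_k\to\vr$ in $L^\gamma$. Every weak $L^2$ limit point $\vc z'$ of $\vc z_k$ therefore satisfies $\sqrt\vr\,\vc z'=\vm$ and $\|\vc z'\|_{L^2}\le\|\vc z\|_{L^2}$. This forces $\vc z'=\vc z$, and so $\vc z_k\to\vc z$ in $L^2$.

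Let $K\subset Q$ be compact. By \eqref{i2}, $\E\int_I\int_KE(\hU_k)\dx\dt\le c|I|$ for every interval $I\subset(0,T)$, so no energy concentrates at $t=0$ or $t=T$. Consequently, on $\Omega\times(0,T)\times K$, the sequence $\hU_k$ converges to $\vU$ in measure and $E(\hU_k)$ is uniformly integrable. By \eqref{ns2} and Vitali's theorem,
\begin{equation}\label{strong}
\E\int_0^T\!\!\int_K\Big[|\hat\vr_k-\vr|^\gamma+|\widehat\vm_k-\vm|^\Gamma+|\F(\hU_k)-\F(\vU)|+|b(\hU_k)-b(\vU)|\Big]\dx\dt\to0
\end{equation}
for every $b\in C(\R^{d+1})$ with $|b|\lesssim1+E$.

Combining \eqref{strong} with \eqref{sl4}, we find that a.s.\ $\mathcal M(\vU;\bfphi)=0$ for a countable dense set of test functions, and hence for all of them. The equation of continuity is linear and passes to the limit by \eqref{sl1}. This completes the proof of the following theorem.

\begin{Theorem}[Strong statistical limit]\label{T1}
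Let $\vU$ be a statistical limit of weak solutions satisfying \eqref{i2}, and suppose that $\vU$ dominates a solution $\tU$ of \eqref{i3}. Assume one of the following:
\begin{enumerate}[(a)]
\item $\sigma=0$ and $B$ is convex;
\item $\sigma=0$, $B$ is an arbitrary compact set, and \eqref{vir} holds;
\item $\sigma\ne0$, and $B$ is either empty or an impermeable smooth convex body whose Gauss curvature is positive a.e.
\end{enumerate}

Then
\begin{itemize}
\item $\E[\F(\tU)]=\E[\F(\vU)]$, and $\vU$ is a.s.\ a weak solution of the deterministic Euler system;
\item \eqref{strong} holds for every compact $K\subset Q$ and every continuous $b$ with $|b|\lesssim1+E$; in particular,
\[
\frac1{N_k}\sum_{n=1}^{N_k}b(\vU_n)\to\E[b(\vU)]\quad\mbox{in }L^1((0,T)\times K);
\]
\item in case {\rm(c)}, $\E[\vm]=\vm_\infty$ a.e.\ in $(0,T)\times Q$.
\end{itemize}
\end{Theorem}

\subsection{Deterministic limit}

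By Jensen's inequality, $\vU$ always dominates its barycenter. Suppose that $\Ov\vU$ solves the Euler system and that $B$ is convex. Theorem \ref{T1} with $\tU=\Ov\vU$ then gives $\E[\F(\vU)]=\F(\Ov\vU)$. Taking traces, we find equality in Jensen's inequality for both $p(\vr)$ and $|\vm|^2/\vr$. Strict convexity yields first $\vr=\Ov\vr$ and then $\vm=\Ov\vm$ a.s. So no hypothesis of statistical equivalence is needed in (C).

\begin{Theorem}\label{T2}
Let $B$ be convex, and let $\vU$ be a statistical limit of weak solutions satisfying \eqref{i2}. Suppose that $\Ov\vU=\E[\vU]$ is a weak solution of the Euler system.

Then $\vU=\Ov\vU$ a.s., and for every compact $K\subset Q$,
\[
\frac1{N_k}\sum_{n=1}^{N_k}\int_0^T\!\!\int_K\Big[|\vr_n-\Ov\vr|^\gamma+|\vm_n-\Ov\vm|^\Gamma+|\F(\vU_n)-\F(\Ov\vU)|\Big]\dx\dt\to0 .
\]
\end{Theorem}

\section{Domains exterior to a non--convex body}\label{nc}

From now on $\vu_\infty=0$. Our building blocks are \emph{localizable} incompressible flows, that is, solutions of
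\begin{equation}\label{loc}
\Div\vw=0,\qquad\vw\cdot\nabla\vw+\nabla\pi=0,\qquad\vw\cdot\nabla\pi=0 .
\end{equation}
Let $f$ and $\vr>0$ be smooth functions of $\pi$ with $\frac{\D}{\D\pi}p(\vr)=f^2$, and put $\vm=\sqrt\vr\,f\,\vw$. Functions of $\pi$ are constant along $\vw$, so
\begin{equation}\label{comp}
\Div\vm=0,\qquad\Div\F(\vr,\vm)=f^2(\vw\cdot\nabla\vw+\nabla\pi)=0 .
\end{equation}

\subsection{A vortex cell}

System \eqref{loc} has a smooth solution on $\R^d$ such that $\vw\not\equiv0$ and both $\vw$ and $\pi$ are compactly supported. For $d=2$ one takes a circular vortex. For $d=3$ this is Gavrilov's theorem \cite{Gav}, see also \cite{CLV}. After a dilation and a translation, the support lies in the ball of radius $1/4$ about the center of the unit cube. We extend the solution periodically.

For small $\theta>0$ define $\vc C=(\vr_C,\vm_C)$ by
\[
\vr_C=\vr_+(1+\theta\pi)^{1/\gamma},\qquad\vm_C=\sqrt{\theta p(\vr_+)\vr_C}\ \vw .
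\]
By \eqref{comp}, this is a periodic steady solution of the compressible Euler system. Testing \eqref{loc} with $x$ gives $d\int\pi\dx=-\int|\vw|^2\dx<0$ on the cube. By concavity, the mean of $(1+\theta\pi)^{1/\gamma}$ is less than one. We may therefore fix $\vr_+>\vr_\infty$ so that $\vr_C$ has mean $\vr_\infty$. The field $\vm_C$ is solenoidal and compactly supported in each cube, so its mean is zero. To summarize:
\begin{itemize}
\item $\vc C$ is not constant and has mean $\vU_\infty$;
\item $\vc C=\vU_+:=(\vr_+,0)$ outside the balls, which occupy less than one fifth of each cube.
\end{itemize}

\subsection{Seals}

\begin{Definition}[Seal]
A \emph{seal} for $B$ is a pair $\pi\in C^\infty(\R^d)$, $\vw\in C^\infty(\R^d;\R^d)$ such that
\begin{itemize}
\item $\{\pi\ge0\}$ is compact and $Q\cap\{\pi>1\}\neq\emptyset$;
\item \eqref{loc} holds in $Q\cap\{0<\pi<1\}$;
\item $|Q\cap\{0<\pi<s\}|\le cs$ for $0<s<1$.
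\end{itemize}
\end{Definition}

Thus a seal encloses, with the help of the body, a region of \emph{higher} pressure. We obtain one from a long neck whose two ends are buried in $B$. Write $x=(y,z)\in\R^{d-1}\times\R$ and $r=|y|$.

\begin{Lemma}\label{L4}
Let $L>0$ and $A=\{3/4\le r\le5/4,\ |z|\le L\}$. There is $\pi_0\in C^\infty(A)$ with
\[
\partial_r\pi_0<0\ \mbox{ in }A,\qquad\pi_0>0\ \mbox{ for }r=3/4,\qquad\pi_0<0\ \mbox{ for }r=5/4,
\]
and there is a smooth field $\vw_0$ such that $(\vw_0,\pi_0)$ solves \eqref{loc} in a neighborhood of $\{\pi_0=0\}$ in $A$.
\end{Lemma}

\begin{proof}
For $d=2$ take $\pi_0=\sqrt{(R+1-r)^2+z^2}-R$. On the two components of $A$, let $\vw_0$ be the circular flow about $(\pm(R+1),0)$ with speed $\sqrt{R+\pi_0}$. Since $\pi_0\to1-r$ in $C^1(A)$ as $R\to\infty$, any large $R$ will do.

For $d=3$ we use the ansatz of \cite{CLV}. Let $\alpha,\beta,g$ be functions of a variable $s$ that solve
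\begin{equation}\label{ode}
\alpha'=-3\alpha^2,\qquad\beta'+\tfrac12\alpha g'=-4\alpha\beta-3\alpha^2g,\qquad g\beta'-\tfrac12\beta g'=\beta^2-1,
\end{equation}
\[
\alpha(0)=-\eta,\qquad\beta(0)=\eta+\sqrt{1-\eta},\qquad g(0)=\eta .
\]
The system can be solved for the derivatives as long as $\beta+\alpha g\ne0$. For $\eta=0$ its solution is the constant $(0,1,0)$. For small $\eta>0$ the solution therefore exists on $[-1,1]$, and $\alpha=-\eta/(1-3\eta s)<0$ there. Put
\[
H(r,s)=\alpha r^2+\beta,\qquad V(r,s)=r^2-g-r^2H^2 .
\]
Then $V(1,0)=0$, and
\begin{equation}\label{cmp}
V_r+rHV_s-2rH_sV=2r\Big[1-H^2-2\alpha r^2H-\tfrac12Hg'-(r^2-g)H_s\Big]=0 .
\end{equation}
Indeed, the coefficients of $r^4$, $r^2$ and $r^0$ in the bracket vanish by the three equations \eqref{ode}.

Define $\Psi(r,z)$ by solving, one after the other,
\[
\Psi_r(r,0)=rH(r,\Psi(r,0)),\quad\Psi(1,0)=0;\qquad\quad\Psi_{zz}=\tfrac12V_s(r,\Psi),\quad\Psi_z(r,0)=0 .
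\]
For $\eta=0$ we have $V=0$ and $\Psi=(r^2-1)/2$. By smooth dependence on parameters, for small $\eta$ the function $\Psi$ is smooth on all of $A$ and $C^1$--close to $(r^2-1)/2$. We claim that
\begin{equation}\label{hod}
\Psi_z^2=V(r,\Psi),\qquad\Psi_r=rH(r,\Psi).
\end{equation}
By \eqref{cmp}, the function $r\mapsto V(r,\Psi(r,0))$ solves a linear homogeneous equation. It vanishes at $r=1$, hence identically. Since $\Psi_z^2-V(r,\Psi)$ does not depend on $z$, the first identity follows. Using it, we find that $e=\Psi_r-rH(r,\Psi)$ satisfies
\[
e_{zz}=\tfrac12V_{ss}\,e+\tfrac12\big[V_{rs}+rHV_{ss}-rH_sV_s-2rH_{ss}V\big].
\]
The bracket is the $s$--derivative of the left--hand side of \eqref{cmp}, so it vanishes. As $e=e_z=0$ for $z=0$, we get $e=0$. This proves \eqref{hod}.

From \eqref{hod} and the equation for $\Psi_{zz}$ we compute
\begin{equation}\label{GS}
\Psi_r^2+\Psi_z^2+g(\Psi)=r^2,\qquad\Psi_{rr}-\frac1r\Psi_r+\Psi_{zz}+\frac12g'(\Psi)=2\alpha(\Psi)r^2 .
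\end{equation}
Near $\{\Psi=0\}$ we have $g(\Psi)>0$. In cylindrical coordinates $(r,\vartheta,z)$, set
\[
\vw_0=\frac1r\Big(\Psi_z\vc e_r-\Psi_r\vc e_z+\sqrt{g(\Psi)}\,\vc e_\vartheta\Big),\qquad\pi_0=2\int_0^\Psi\alpha(s)\,\D s .
\]
The field $\vw_0$ is solenoidal and orthogonal to $\nabla\Psi$. The first identity in \eqref{GS} says that $|\vw_0|=1$. The second is the Grad--Shafranov equation, and it says that ${\rm curl}\,\vw_0\times\vw_0=-2\alpha(\Psi)\nabla\Psi$. Hence $\vw_0\cdot\nabla\vw_0=-\nabla\pi_0$. Finally, the sign conditions hold because $\alpha<0$ and $\Psi$ is $C^1$--close to $(r^2-1)/2$.
\end{proof}

\begin{Proposition}\label{P2}
\
\begin{enumerate}[(i)]
\item Every non--convex compact set $B\subset\R^d$ that is the closure of its interior has a seal.
\item Let $B\subset\R^3$ be a smooth compact body, invariant under rotations about the $z$--axis. Suppose that $Q\cap\{r>r_0\}$ has a bounded component for some $r_0>0$. Then $B$ has a seal with $\vw\cdot\vc n=0$ on $\partial Q$.
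\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Some segment with endpoints in $B$ meets the open set $Q$. After a small perturbation, its endpoints are interior points of $B$. System \eqref{loc} is invariant under rigid motions and dilations. So we may assume that, for some $L>1$,
\[
\{r\le2,\ L-1\le|z|\le L\}\subset B,\qquad(0,z_0)\in Q\ \mbox{ for some }|z_0|<L-1 .
\]
Take $(\vw_0,\pi_0)$ from Lemma \ref{L4}. Choose $\delta>0$ so that \eqref{loc} holds where $|\pi_0|<2\delta$, and so that $|\pi_0|>4\delta$ for $r=3/4$ and $r=5/4$.

Let $\tau$ be smooth and non--decreasing, with $\tau(s)=s$ for $|s|\le2$ and $\tau(s)=\pm3$ for $\pm s\ge4$. Extend $\tau(\pi_0/\delta)$ by $3$ for $r<3/4$ and by $-3$ for $r>5/4$. Take $\zeta\in C_c^\infty(-L,L)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1-L,L-1]$, and put
\[
\pi=\zeta(z)\big(\tau(\pi_0/\delta)+3\big)-3 .
\]
Let $\vw$ be a smooth field equal to $\delta^{-1/2}\vw_0$ near the compact set $\{x\in A:0\le\pi_0\le\delta,\ |z|\le L-1\}$.

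At every point of $Q$ where $\pi>-3$ we have $|z|<L-1$, so $\zeta=1$ there. Hence $\pi=\pi_0/\delta$ in $Q\cap\{0<\pi<1\}$, and \eqref{loc} holds in this set. The measure bound follows from $\partial_r\pi_0<0$. Finally, $\pi(0,z_0)=3$.

(ii) Let $G$ be the bounded component, and choose $r_1>r_0$ with $G\cap\{r>r_1\}\ne\emptyset$. Since $\partial B$ is smooth, $\Ov G\cap\{r>r_0\}$ is relatively open in $\Ov Q$. So there is $\zeta\in C_c^\infty(\{r>r_0\})$, $0\le\zeta\le1$, that equals one near $\Ov G\cap\{r\ge r_1\}$ and vanishes on $Q\setminus G$. Put
\[
\pi=\Lambda\zeta\,(r-r_1)+\zeta-1,\qquad\vw=\zeta\sqrt{\Lambda r}\,\vc e_\vartheta .
\]
Then $Q\cap\{\pi>0\}=G\cap\{r>r_1\}$. On this set $\zeta=1$ and \eqref{loc} holds. For large $\Lambda$ we obtain a seal, and $\vw$ is tangent to $\partial B$ by symmetry.
\end{proof}

We call a body as in (ii) a \emph{jar}. For an example, take a ball with a concentric spherical cavity, join the cavity to the exterior by one narrow axial hole, and round off the edges. This body is diffeomorphic to a ball, and $Q$ is connected.

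\subsection{Oscillating steady flows}

Let $(\pi,\vw)$ be a seal. Put $\Pi=Q\cap\{\pi>0\}$ and fix an open ball $D$ with $\Ov D\subset Q\cap\{\pi>1\}$. Choose $f\in C_c^\infty(0,1)$ with $\int f^2=p(\vr_+)-p(\vr_\infty)$, and let $f_j(s)=\sqrt j\,f(js)$. Define $\vc W_j=(\vr^j,\vm^j)$ by
\[
p(\vr^j)=p(\vr_\infty)+\int_0^\pi f_j^2(s)\,\D s,\qquad\vm^j=\sqrt{\vr^j}\,f_j(\pi)\,\vw .
\]
By \eqref{comp}, $\vc W_j$ is a steady flow. It equals $\vU_\infty$ where $\pi\le0$, and it equals $\vU_+$ where $\pi\ge1/j$. The measure bound in the definition of a seal gives
\begin{equation}\label{sheet}
\|\vm^j\|_{L^2(Q)}\le c,\qquad\|\vm^j\|_{L^1(Q)}\le cj^{-1/2}.
\end{equation}

Suppose that a steady flow equals $\vU_+$ on a bounded open set $O\subset Q$. To \emph{fill $O$ at scale $j$} means to replace the flow by $\vc C(jx)$ on each closed cube of the lattice $j^{-1}\mathbb Z^d$ contained in $O$. The result is again a steady flow. We define three sequences:
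\begin{itemize}
\item $\vc X_j$ is $\vc W_1$ with $D$ filled at scale $j$;
\item $\vc Y_j$ is $\vc W_j$ with $(Q\setminus\Ov D)\cap\{\pi>1/j\}$ filled at scale $j$;
\item $\vc Z_j$ is $\vc W_j$ with $Q\cap\{\pi>1/j\}$ filled at scale $j$.
\end{itemize}
By \eqref{sheet}, their relative energies $\int_QE(\cdot|\vU_\infty)\dx$ are bounded uniformly in $j$. The cubes exhaust $D$, $\Pi\setminus\Ov D$ and $\Pi$, respectively, and $\vc C$ has mean $\vU_\infty$. Hence, weakly in $L^2_{\rm loc}(Q)$,
\begin{equation}\label{lim}
\vc X_j\to\vc X=\begin{cases}\vU_\infty&\mbox{in }D,\\ \vc W_1&\mbox{in }Q\setminus D,\end{cases}\qquad
\vc Y_j\to\vc Y=\begin{cases}\vc W_1&\mbox{in }D,\\ \vU_\infty&\mbox{in }Q\setminus D,\end{cases}\qquad
\vc Z_j\to\vU_\infty .
\end{equation}
Here we have used that $\vc W_1=\vU_+$ near $\Ov D$.

\subsection{Vanishing viscosity limit}

Let $\ep_n\searrow0$ be given. By Lemma \ref{L1} there are integers $n_j$, with $n_{j+1}>jn_j$, such that the following holds. For every $n\ge n_j$ and each $\vV\in\{\vc X_j,\vc Y_j,\vc Z_j\}$ there is a solution $\vU_n[\vV]$ with viscosity $\ep_n$ that satisfies
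\begin{equation}\label{close}
\sup_{0\le t\le T}\|\vU_n[\vV]-\vV\|_{L^1(Q\cap\{|x|<j\})}\le\frac1j,
\end{equation}
and for which the bracket in \eqref{i2} is at most $1+\int_QE(\vV|\vU_\infty)\dx$. For $n_j\le n<n_{j+1}$ we set
\[
\vU^{\rm I}_n=\begin{cases}\vU_n[\vc X_j],&n\mbox{ odd},\\ \vU_n[\vc Y_j],&n\mbox{ even},\end{cases}\qquad\quad\vU^{\rm II}_n=\vU_n[\vc Z_j].
\]
For $n<n_1$ we take the rest state. In both sequences the energy and the dissipation are bounded uniformly in $n$. By \eqref{lim} and \eqref{close},
\[
\vU^{\rm I}_{2n+1}\to\vc X,\qquad\vU^{\rm I}_{2n}\to\vc Y,\qquad\vU^{\rm II}_n\to\vU_\infty\qquad\mbox{in }\mathcal T .
\]

\subsubsection{The first sequence}
Its statistical limit $\vU$ has the law $\frac12(\delta_{\vc X}+\delta_{\vc Y})$. To realize \eqref{sl1} on $\Omega=(0,1)$, list the odd indices up to $N$, then the even ones, and take the solution in position $\lceil N\omega\rceil$.

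Let $\tU$ equal $\vc W_1$ or $\vU_\infty$, each with probability $1/2$. It solves \eqref{i3} with $\sigma=0$ and $\vc G=0$. By \eqref{lim}, the random vectors $\vU(t,x)$ and $\tU(t,x)$ have the same law at every point. In particular, $\vU$ and $\tU$ are statistically equivalent.

On the other hand, near $\partial D$ both $\vc X$ and $\vc Y$ have zero momentum, while their pressure jumps between $p(\vr_\infty)$ and $p(\vr_+)$. So neither is a weak solution of the Euler system.

\subsubsection{The second sequence}
Its statistical limit is $\vU_\infty$, which solves the Euler system and is statistically equivalent to itself. However,
\[
\|\vr^{\rm II}_n-\vr_\infty\|_{L^1((0,T)\times D)}\to T|D|\int_{[0,1]^d}|\vr_C-\vr_\infty|\dx>0 .
\]

Choose $b\in C_c(\R^{d+1})$ with $b\ge0$, $b(\vU_+)=0$ and $\Ov b=\int_{[0,1]^d}b(\vc C)\dx>0$. If $n_j\le N<n_{j+1}$, then at most $N/(j-1)$ indices lie below $n_{j-1}$. By \eqref{close} there are $\theta_N\in[0,1]$ such that
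\[
\frac1N\sum_{n=1}^Nb(\vU^{\rm II}_n)-\big[\theta_Nb(\vc Z_{j-1})+(1-\theta_N)b(\vc Z_j)\big]\to0\quad\mbox{in }L^1((0,T)\times D).
\]
The bracket converges weakly in $D$ to $\Ov b>0$. For large $j$ it vanishes on at least half of $D$, because the vortices at either scale occupy at most $(\frac15+o(1))|D|$. So no subsequence of the averages converges strongly.

Altogether, we have established the converse of the theorem of \cite{FH}.

\begin{Theorem}[Necessity of convexity]\label{Tn1}
Let $d=2,3$, and let $B\subset\R^d$ be a non--convex compact set that is the closure of its interior. Let $\gamma>1$, $\vr_\infty>0$, $T>0$ and $\ep_n\searrow0$ be arbitrary, and let $\vu_\infty=0$.

Then there are a ball $D$ with $\Ov D\subset Q$ and two sequences of classical solutions of \eqref{i1}, with uniformly bounded energy and dissipation, that have the following properties.
\begin{itemize}
\item The statistical limit of the first sequence is statistically equivalent to a random smooth solution of the Euler system, and even has the same one--point laws. Almost surely it is not a weak solution of the Euler system. Thus {\rm(A)} fails.
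\item The second sequence converges in $\mathcal T$ to the rest state, but $\|\vr_n-\vr_\infty\|_{L^1((0,T)\times D)}$ has a positive limit. For some $b\in C_c(\R^{d+1})$, no subsequence of $\frac1N\sum_{n\le N}b(\vU_n)$ converges in $L^1((0,T)\times D)$. Thus {\rm(B)} and {\rm(C)} fail.
\end{itemize}
\end{Theorem}

For a jar we use the seal of Proposition \ref{P2}(ii). The filled cubes do not touch $\partial Q$, so the flows $\vc W_j$, $\vc X_j$, $\vc Y_j$, $\vc Z_j$ are all tangent to the wall. We may then repeat the construction with Lemma \ref{L2} in place of Lemma \ref{L1}.

\begin{Theorem}[Impermeable wall]\label{Tn2}
Let $B\subset\R^3$ be a jar, let $\gamma>3/2$ and $\vu_\infty=0$, and let $\ep_n\searrow0$ and $0\le\kappa_n\to0$ be arbitrary.

Then the conclusions of Theorem \ref{Tn1} hold with classical solutions replaced by Navier solutions of \eqref{i1}, \eqref{nav} that have smooth initial data. The Euler solutions used for comparison are tangent to $\partial Q$.
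\end{Theorem}

\section{Concluding remarks}\label{D}

In the setting of \cite{FH}, where the behavior at the wall is left free, Theorems \ref{T1}, \ref{T2} and \ref{Tn1} show that convexity is exactly the right condition on the body. Two questions are not settled here.

\begin{itemize}
\item {\bf The no--slip condition.} We do not know whether (A)--(C) can fail for a non--convex body when $\vu_n=0$ on $\partial Q$. Theorem \ref{T1}(b) applies in this case, but it needs the extra hypothesis \eqref{vir}. Theorem \ref{Tn2} comes close from the other side, since the slip length $\ep_n/\kappa_n$ may tend to zero at any rate slower than $\ep_n$.

The boundary condition enters our construction only through \eqref{att}. If every tangential steady flow around a jar is attained by no--slip solutions, then (A)--(C) fail for the no--slip condition too. A proof of any of them for no--slip flows around a jar would therefore yield a smooth Euler flow that is not a no--slip inviscid limit. Whether such flows exist is the well known problem studied by Kato \cite{Kat} and, for compressible fluids, by Sueur \cite{Sue}.

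\item {\bf Flat faces.} Let $\sigma\ne0$ and $\vu_\infty=0$, and let $B$ be convex with Gauss curvature vanishing on a set of positive measure. Then \eqref{deg} no longer controls all components of the defect, and our argument does not decide whether the defect vanishes.
\end{itemize}

\end{document}
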